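\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\rmi{{\rm i}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\tO{\widetilde{O}}
\def\norm#1{\|#1\|}
\def\ip#1#2{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Relative Equilibria of $N$ Identical Point Vortices]{Exponentially Many Relative Equilibria\\ of $N$ Identical Point Vortices on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
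We prove that, for all large $N$, a system of $N$ identical point vortices on the plane has at least $e^{cN}$ relative equilibria that are distinct up to relabeling and similarity. They can be chosen to have no symmetry and to have Morse index at most an arbitrarily small multiple of $N$. The configurations consist of nested cells, each enclosed by a thin wall of concentric vortex rings. We tune the rings so that the walls can be eliminated by a global Lyapunov--Schmidt reduction, and then minimize the reduced energy. The way in which the cells are nested survives the minimization and distinguishes the resulting equilibria.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Relative Equilibria of $N$ Identical Point Vortices}
Point vortices of unit circulation at $q_1,\dots,q_N\in\C$ move according to
\[
\dot q_j=\frac{\rmi}{2\pi}\sum_{k\ne j}\frac{q_j-q_k}{|q_j-q_k|^2}.
\]
Reduction by the Euclidean motions gives the shape dynamics, which Ohsawa~\cite{Oh} obtains as a Lie--Poisson system on a coadjoint orbit. Its fixed points are the \emph{relative equilibria}, also called vortex crystals. A relative equilibrium of identical vortices rotates counterclockwise about its centroid. After translating the centroid to the origin and scaling the angular velocity to $1/2\pi$, the relative equilibria are exactly the critical points of
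\begin{equation}\label{eq:E}
E(q):=\frac12\sum_j|q_j|^2-\sum_{j<k}\ln|q_j-q_k|.
\end{equation}
Every critical point satisfies
\begin{equation}\label{eq:virial}
\sum_jq_j=0,\qquad \sum_j|q_j|^2=\frac{N(N-1)}2 .
\end{equation}
We regard configurations as unlabeled subsets of $\C$. By \eqref{eq:virial}, two critical points are similar if and only if an element of $\mathsf O(2)$ maps one to the other. A configuration is \emph{asymmetric} if the identity is the only isometry preserving it. The \emph{Morse index} of a relative equilibrium is the number of negative eigenvalues of the Hessian of $E$.

The problem of finding these configurations goes back to Kelvin and J.~J.~Thomson; see the survey~\cite{VC}. We are concerned with how many there are.

\subsection{Motivating Examples}
For $N=7$ there are twelve relative equilibria~\cite{FS}. Extending the catalog of Campbell and Ziff~\cite{CZ}, Cleary and Page~\cite{CP} found numerically $28$ for $N=10$, $1728$ for $N=20$, and over $38000$ for $N=30$. These figures suggest exponential growth, as is expected of many-particle energies in general~\cite{St}. Aref and Vainchtein~\cite{AV} discovered, also numerically, that relative equilibria of identical vortices can be asymmetric. The classical families known for arbitrary $N$, such as collinear configurations and nested polygons, are all symmetric.

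The regular polygon suggests a way to build more. In the normalization \eqref{eq:E}, a large cloud of vortices of low energy has density close to $1/\pi$, so $K$ of its vortices occupy the area of a disc of radius $\sqrt K$. The equilibrium $K$-gon has radius $\sqrt{(K-1)/2}$. It fits inside that disc and generates almost the same field outside it. One may therefore try to substitute polygons for discs in the cloud, to put smaller clouds inside the polygons, and to repeat. We cannot prescribe where the polygons settle, but we can hope to prescribe which ones lie inside which.

\subsection{Main Results}
\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $c_\varepsilon>0$ and $N_\varepsilon$ such that, for every $N\ge N_\varepsilon$, the system of $N$ identical point vortices has at least $e^{c_\varepsilon N}$ pairwise non-similar relative equilibria, each of which is asymmetric and has Morse index at most $\varepsilon N$.
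\end{theorem}

Earlier lower bounds come from topology or from symmetry. Morse theory on the labeled shape space (see Roberts~\cite{Ro}) gives $N!/2$ labeled solutions when all are nondegenerate, and a single unlabeled configuration can account for that many. Minimizing within symmetry classes, as Montaldi~\cite{Mo} does for central configurations, gives a solution in each class. Garc\'ia-Azpeitia and Hudson~\cite{GH} recently studied equilibria of the mean-field energy that are carried by circles. In the opposite direction, Xue~\cite{Xue} proves finiteness for generic circulations, and bounds the number of isolated labeled complex solutions by $N^{2N}$ for all circulations. To our knowledge, Theorem~\ref{thm:main} gives \textit{(i)~the first exponential lower bound on the number of unlabeled relative equilibria, and (ii)~the first proof that asymmetric relative equilibria of identical vortices exist for all large $N$.}

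\subsection{Outline}
A \emph{cell} consists of a \emph{wall} of concentric rings together with the vortices in the \emph{chamber} that the wall encloses. The depth of nesting has to grow with $N$. To keep a fixed fraction of the vortices in the innermost cells, we need walls that use a vanishing fraction of the vortices of a large cell. We also need a wall to respond to outside fields more weakly than the cloud that it replaces. Section~\ref{sec:walls} provides such walls. In Section~\ref{sec:reduced} we eliminate them and obtain a reduced energy. We minimize it, allowing cells to dissolve at a small price, and show that few of them do. Section~\ref{sec:min} shows that the minimizer is an exact relative equilibrium, and Section~\ref{sec:count} counts the outcomes.

Several ingredients are classical. The Fourier analysis of a ring is Havelock's~\cite{Ha}, the smearing of point charges is Onsager's~\cite{On}, and the use of packings by discs of many sizes comes from Lieb and Lebowitz~\cite{LL}. Lemma~\ref{lem:G} is a form of the Grunsky inequality, and Lemma~\ref{lem:sep} adapts a separation argument of Lieb; see~\cite{LRY}. Hierarchical vortex configurations appear in the work of Khanin~\cite{Kh}, where the clusters are widely separated and rotate at different rates.

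The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $B(z,r)$ is an open disc.

\section{Thin Walls}\label{sec:walls}
\subsection{Designs and Scattering Matrices}
A \emph{design} is a finite sequence $\tau_1,\dots,\tau_J\in(0,1/2)$. Given one, set
\[
\xi_J:=1,\qquad \xi_{i-1}:=\frac{1-\tau_i}{1+\tau_i}\,\xi_i,\qquad
\kappa_i:=\xi_i-\xi_{i-1},\qquad \rho_i^2:=\xi_{i-1}+\frac{\kappa_i}2,
\]
so that $\tau_i=\kappa_i/(2\rho_i^2)$ and $1-\xi_0\le2\sum\tau_i$. Ring $i$ will have radius $\rho_i$ and mass $\kappa_i$, and the chamber will have mass $\xi_0$. Put $\rho_0:=\sqrt{\xi_0}$, $\rho_{J+1}:=1$ and $t_i:=\ln\rho_i$.

As we shall see, perturbations with angular wave number $k$ are described by the continuous solutions of
\begin{equation}\label{eq:ode}
u''=k^2u-\sum_{i=1}^J\frac4{\tau_i}\,u(t_i)\,\delta_{t_i}.
\end{equation}
Let $\varphi^+,\psi^+$ be the solutions equal to $e^{kt},e^{-kt}$ for $t\ge0$. Let $\varphi^-,\psi^-$ be those equal to $e^{-k(t-t_0)},e^{k(t-t_0)}$ for $t\le t_0$. Every solution can be written both as $A^+\varphi^++B^+\psi^+$ and as $A^-\varphi^-+B^-\psi^-$. If the Wronskian $[\psi^+,\psi^-]$ is non-zero, this defines the scattering matrix $\mathsf S_k\colon(A^+,A^-)\mapsto(B^+,B^-)$.

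\begin{proposition}\label{prop:design}
For every large integer $\gamma$ there are a design and a number $\Lambda\le\exp\exp(C\gamma)$ such that $\tau_1=\tau_J=1/\gamma$, $\sum\tau_i\le3/\gamma$, $\prod(1+4/\tau_i)\le\Lambda$, and, for all integers $k\ge2$,
\[
\big|[\psi^+,\psi^-]\big|\ge\frac{k\,e^{k|t_0|}}{\Lambda},\qquad
\norm{\mathsf S_k}\le\min\Big\{\frac12,\ \Lambda e^{-k/(2\gamma)}\Big\}.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:design}.
\end{proof}

\subsection{The Second Variation}
Fix such a design. The $k$-th Fourier block of the second variation of the energy of a wall will be
\begin{equation}\label{eq:Hk}
H_k:=\sum_{i=1}^J\Big(\frac{|P_i+T_i|^2}{4\tau_i}-\frac k2\Re P_i\overline{T_i}\Big)
-k\sum_{0\le i<j\le J+1}\Big(\frac{\rho_i}{\rho_j}\Big)^k\Re P_i\overline{T_j}.
\end{equation}
The \emph{wall variables} $P_i,T_i\in\C$, $1\le i\le J$, describe the rings. The \emph{data} $P_0$ and $T_{J+1}$ describe the fields arriving from inside and from outside. Write $\mathsf n^2:=k(|P_0|^2+|T_{J+1}|^2)$. For $k=1$ we always impose the constraint $\sum_{i=0}^J\rho_iP_i=0$.

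\begin{lemma}\label{lem:Hk}
The Hessian of $H_k$ in the wall variables has an inverse of norm at most $\Lambda^C/k$. For $k\ge2$ the critical value has modulus at most $\frac12\norm{\mathsf S_k}\mathsf n^2$. For $k=1$ it lies in $[-\frac12(1-\Lambda^{-C})\mathsf n^2,\,0]$.
\end{lemma}
\begin{proof}
Real and imaginary parts decouple, so we take all variables real.

Let $k\ge2$. For $t_i<t<t_{i+1}$ put $v(t):=\sum_{l\le i}P_le^{-k(t-t_l)}-\sum_{j>i}T_je^{k(t-t_j)}$. In terms of the one-sided limits at $t_i$,
\[
(\partial_{P_i}-\partial_{T_i})H_k=\frac k2(v_++v_-),\qquad
(\partial_{P_i}+\partial_{T_i})H_k=\frac{v_+-v_-}{\tau_i}+\frac{v_+'+v_-'}2 .
\]
Hence the wall variables are critical exactly when the function $u$ equal to $(-1)^iv$ on $(t_i,t_{i+1})$ solves \eqref{eq:ode}. Up to signs, the data are then $A^\pm$ and the derivatives of $H_k$ with respect to the data are $kB^\pm$. Euler's identity gives the bound on the critical value.

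Prescribing the gradient amounts to prescribing the jumps of $u$ and $u'$ at the rings. The Green's function $\pm\psi^-(\min\{t,t'\})\psi^+(\max\{t,t'\})/[\psi^+,\psi^-]$, differentiated at most once in each variable, is bounded by $\Lambda^3k$, by Proposition~\ref{prop:design} and \eqref{eq:upper}. This bounds the inverse for $k\le\Lambda^2$. For $k>\Lambda^2$ the terms $-\frac k2P_iT_i$ dominate, because $4/\tau_i\le\Lambda$ and $t_{i+1}-t_i\ge1/\Lambda$.

For $k=1$ put $p_i:=\rho_iP_i$, $\omega_j:=T_j/\rho_j$ and $Z_i:=\sum_{l\le i}p_l-\xi_i\sum_{j>i}\omega_j$. Summation by parts gives, even without the constraint,
\[
H_1+\frac{\mathsf n^2}2=\frac{Z_0^2}{2\xi_0}+\sum_{i=1}^J\Big(\frac{(Z_i-Z_{i-1})^2}{2\kappa_i}+\frac{\kappa_i\omega_i^2}8\Big).
\]
The constraint reads $Z_J=-\omega_{J+1}$. Under it, the right-hand side is at least $\Lambda^{-C}$ times the squared norm of all the variables. This gives the bound on the inverse and the lower bound on the critical value, which is a minimum. Under the constraint $H_1$ does not depend on $T_{J+1}$, so for the upper bound we may take $T_{J+1}=0$. Choose $p_1=-p_0$, $\omega_1=p_0/\xi_0$, and the other wall variables zero. Then all $Z_i$ vanish and $H_1=(\kappa_1/(8\xi_0)-1/2)P_0^2\le0$.
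\end{proof}

\subsection{Walls of Point Vortices}\label{ssec:discrete}
Consider a cell of \emph{size} $K$, that is, with $K$ vortices, where $K$ is large. We use the design with $\gamma(K):=\lfloor c\ln\ln\ln\ln K\rfloor$, so that $\Lambda\le\ln\ln K$. We write $\tO(A)$ for a quantity bounded by $(\ln\ln K)^CA$, where $K$ is the size of the cell in question. Let
\[
R:=\sqrt K,\qquad \delta:=(\ln\ln K)^{-C_0},\qquad \alpha:=1-\delta,
\]
with a large absolute constant $C_0$. Ring $i$ has $N_i$ vortices $y_{ij}$, where $|N_i-\kappa_iK|\le K^{0.9}$, and the chamber has $n:=K-\sum N_i$ vortices. Put
\[
r_i^2:=n+\sum_{l<i}N_l+\frac{N_i-1}2,\qquad r_+:=(1-5\delta)R,\qquad r_-:=(1+5\delta)\sqrt n .
\]
The \emph{phases} of the wall $y=(y_{ij})$ are $\theta_i:=\arg\sum_jy_{ij}e^{-2\pi\rmi j/N_i}$.

Let $\cH$ be the space of square summable complex sequences indexed by $k\ge1$, with the real inner product $\ip hm:=\Re\sum\overline{h_k}m_k$. A measure $\sigma$ in the chamber has the moments $a(\sigma)_k:=k^{-1/2}\int(z/r_-)^kd\sigma$. If the content of the chamber has the moments $a$, then those of the whole cell, normalized at the radius $r_+$, are
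\[
m(y,a)_k:=k^{-1/2}\sum_{i,j}(y_{ij}/r_+)^k+(r_-/r_+)^ka_k .
\]
For $x=(h,a)\in\cH^2$ define
\[
S(y;x):=E(y)+\sum_{i,j}\Big(-n\ln|y_{ij}|+\Re\sum_{k\ge1}\frac{a_k}{\sqrt k}\Big(\frac{r_-}{y_{ij}}\Big)^k\Big)+\ip h{m(y,a)} .
\]
This is the energy of the wall, plus its interaction with the content, plus the energy of the cell in an outside field $h$. We place the centroid of the cell at the origin by requiring
\begin{equation}\label{eq:centroid}
\sum_{i,j}y_{ij}+r_-a_1=0 .
\end{equation}

\begin{proposition}[Reduction of one wall]\label{prop:wall}
Let $K$ be large. For all phases $\theta$ and $\norm x\le2K^{0.99}$ there is a wall $y(\theta,x)$, smooth in $(\theta,x)$, that is critical for $S(\,\cdot\,;x)$ among the walls with phases $\theta$ satisfying \eqref{eq:centroid}. It has $|y_{ij}|=r_i(1+\tO(K^{-0.01}))$, and consecutive vortices of a ring are $\tO(1/R)$ apart.

Moreover, there are a constant $S_0$ and a smooth function $W(\theta,x)$, defined for all $x\in\cH^2$, that equals $S(y(\theta,x);x)-S_0$ for $\norm x\le K^{0.98}$, vanishes for $\norm x\ge K^{0.99}$, and satisfies
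\begin{equation}\label{eq:W}
\begin{gathered}
-\alpha\le\nabla^2W\le\tfrac23,\qquad |W(\theta,0)|+K\norm{\nabla W(\theta,0)}\le1,\\
\big|W-\tfrac12\ip x{\nabla W}\big|\le C\Big(\frac{\norm x^2}{\ln K}+1\Big),
\end{gathered}
\end{equation}
where $\nabla$ refers to $x$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:wall}.
\end{proof}

In particular,
\begin{equation}\label{eq:W2}
\begin{gathered}
-\frac\alpha2\norm x^2-1\le W\le\frac13\norm x^2+1,\qquad |W|\le K^{1.98},\\
\norm{\nabla W}\le\min\{\alpha\norm x+1,\ K^{0.99}\}.
\end{gathered}
\end{equation}

\section{The Reduced Energy}\label{sec:reduced}
\subsection{The Tree of Cells}
Fix a large integer $K_0$ and let $K_{j+1}:=\lceil K_j^{6/5}\rceil$. The constants $C$ and $c$ do not depend on $K_0$. We define the set $\cK_\ell$ of sizes of \emph{level} $\ell$, with least element $L_\ell$, as follows. Let $\cK_0:=\{K_0\}$ and $\cK_1:=\{K_1\}$. For $\ell\ge2$ let $\cK_\ell$ consist of the first $\ell$ terms of the sequence that exceed $\exp(L_{\ell-1}^{1/10})$. Then $\max\cK_\ell\le L_\ell^{2^\ell}$. Since the $L_\ell$ grow like a tower of exponentials,
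\begin{equation}\label{eq:summable}
\sum_{\ell\ge0}\frac1{\gamma(L_\ell)}\to0\qquad\text{as }K_0\to\infty .
\end{equation}

Suppose that $n\ge\frac12(\max\cK_\ell)^{6/5}$. We pack $B(0,\sqrt n)$ with disjoint discs by going through the sizes $K\in\cK_\ell$ in decreasing order. For each $K$ we take a grid of mesh $2\sqrt K$ and inscribe a disc in every square that lies in the region not yet covered. That region is bounded by circles of radii $r\ge cK^{3/5}$ with $\sum r^2\le2n$, so the squares meeting its boundary have total area at most $CnK^{-1/10}$. The fraction that is finally left uncovered is therefore at most
\begin{equation}\label{eq:pack}
(1-\pi/4)^{\max\{\ell,1\}}+CL_\ell^{-1/10}\le2^{-\max\{\ell,1\}} .
\end{equation}
We call this the packing of level $\ell$.

For large $N$ we now define a rooted tree $\cT$. Each node $v$ has a chamber with $n_v$ vortices, and the nodes other than the root are cells. The root has $n_v=N$, and we pack $B(0,\sqrt N)$ at the largest level $\ell$ with $(\max\cK_\ell)^{6/5}\le N$. Each disc of radius $\sqrt K$ in the packing gives a child of size $K$. A cell $w$ of level $\ell\ge1$ has $N_i=\lfloor\kappa_iK\rfloor$, and its children come from the packing of level $\ell-1$ of $B(0,\sqrt{n_w})$. The cells of level $0$ are the \emph{leaves}. A \emph{labeling} assigns to each leaf a number in $\{1,\dots,Y\}$, where $Y:=\lfloor K_0^{0.9}\rfloor$. A leaf also has $N_i=\lfloor\kappa_iK\rfloor$, except that its label is added to $N_1$. We attach the subscript $w$ to the quantities of Section~\ref{ssec:discrete} that belong to the cell $w$.

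Let $M$ be the number of leaves, and $M_w$ the number of those below $w$. By \eqref{eq:summable} and \eqref{eq:pack},
\begin{equation}\label{eq:leaves}
M\ge cN/K_0,\qquad M_w\ge cK_w/K_0 .
\end{equation}
The children of $w$ have sizes at most $K_w^{5/6}$, so by induction
\begin{equation}\label{eq:desc}
\sum_{w'\text{ strictly below }w}K_{w'}^2\le2K_w^{11/6}.
\end{equation}
We fix a labeling until Section~\ref{sec:count}.

\subsection{States and Charges}
A \emph{subtree} $\cS\subset\cT$ is a set of nodes that contains the root and the parent of each of its cells. Those vortices in the chamber of $v\in\cS$ that belong to no child of $v$ in $\cS$ are called \emph{free}. Each chamber is given its own copy of $\C$. A \emph{state} $p$ on $\cS$ consists of the positions $z$ of the free vortices, the center $c_w$ of each cell in the plane of its parent, and the phases $\theta_w$. With $B_w:=B(c_w,R_w)$, we require:
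\begin{itemize}
\item[(C1)] If $w\ne w'$ are siblings and $K_{w'}\le K_w$, then $B_{w'}\cap B(c_w,(1-2\delta_w)R_w)=\emptyset$.
\item[(C2)] If the parent $v$ of $w$ is a cell, then $B_w\subset B(0,(1+2\delta_v)\sqrt{n_v})$.
\end{itemize}
The free vortices are not constrained.

A \emph{charge} is a signed measure with a bounded density of compact support. It is \emph{neutral} if its mass is zero. Put
\[
U^\sigma(z):=-\int\ln|z-z'|\,d\sigma(z'),\quad D(\sigma,\sigma'):=\int U^\sigma d\sigma',\quad
\cE(\sigma):=\frac12\int|z|^2d\sigma+\frac12D(\sigma,\sigma).
\]
For neutral $\sigma$ we have $\norm\sigma_*^2:=D(\sigma,\sigma)=\frac1{2\pi}\int|\nabla U^\sigma|^2$. We use the following uniform charges on discs:
\begin{itemize}
\item $e_z$, of mass $1$ on $B(z,1/10)$;
\item $\beta_w$, of mass $K_w$ on $B(c_w,(1-3\delta_w)R_w)$;
\item $\lambda_w$ and $\bar\lambda_v$, of density $1/\pi$ on $B_w$ and on $B(0,\sqrt{n_v})$, respectively.
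\end{itemize}
In the plane of $v$ let $\sigma_v^0:=\sum e_z+\sum\beta_w$ and $\hat\sigma_v:=\sum e_z+\sum\lambda_w$, with sums over the free vortices and the children of $v$.

The function $V_w:=U^{\beta_w-\lambda_w}$ is non-negative, radial about $c_w$, and zero outside $B_w$. It satisfies
\begin{equation}\label{eq:V}
|\nabla V_w(z)|\ge\delta_w|z-c_w|\qquad\text{for }|z-c_w|\le(1-\delta_w)R_w .
\end{equation}
Let $\zeta_v$ be $|z|^2/2+U^{\bar\lambda_v}$ minus its value at $0$. It is non-negative and radial, vanishes on $B(0,\sqrt{n_v})$, and has $|\nabla\zeta_v|\ge|z|-\sqrt{n_v}$. The number $s_w:=\cE(\beta_w)-\cE(\lambda_w)$ does not depend on $c_w$, and
\begin{equation}\label{eq:identities}
\begin{aligned}
\cE(\sigma+\beta_w)&=\cE(\sigma+\lambda_w)+s_w+\int V_w\,d\sigma&&\text{for all }\sigma,\\
\cE(\sigma)&=\cE(\bar\lambda_v)+\tfrac12\norm{\sigma-\bar\lambda_v}_*^2+\int\zeta_v\,d\sigma&&\text{for $\sigma$ of mass }n_v .
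\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{eq:Fv}
F_v:=\cE(\sigma_v^0)-\cE(\bar\lambda_v)-\sum_{w\text{ child of }v}s_w\ \ge\ \tfrac12\norm{\hat\sigma_v-\bar\lambda_v}_*^2 .
\end{equation}

We also need charges that reproduce the fields of a deformed cell $w$. For $m,b\in\cH$ consider, on a circle of radius $\varrho$ with angular coordinate $\phi$, the measures
\begin{equation}\label{eq:layers}
\frac1\pi\Re\sum_k\sqrt k\,m_k\Big(\frac{r_+}\varrho\Big)^ke^{-\rmi k\phi}\,d\phi,\qquad
\frac1\pi\Re\sum_k\sqrt k\,b_k\Big(\frac\varrho{r_-}\Big)^ke^{-\rmi k\phi}\,d\phi .
\end{equation}
Let $\nu_w[m]$ be the average of the first over $\varrho/R\in[1-4\delta,1-3\delta]$, centered at $c_w$ in the plane of the parent. Let $\nu_w^*[b]$ be the average of the second over $\varrho/\sqrt n\in[1+3\delta,1+4\delta]$, centered at $0$ in the plane of $w$. We call these two annuli the \emph{ports} of $w$.

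Both charges annihilate the functions that are radial about their centers. The moments of $\nu_w[m]$, normalized at $r_+$, are $m$, and $D(\nu_w^*[b],\sigma)=\ip b{a(\sigma)}$ for $\sigma$ supported in $B(0,(1+3\delta)\sqrt n)$. Also $\norm{\nu_w[m]}_*\le\norm m$, the density of $\nu_w[m]$ is $\tO(\norm m/K)$, and
\begin{equation}\label{eq:decay}
|\nabla U^{\nu_w[m]}(z)|=\tO\big(\norm m\,R\,(R+|z-c_w|)^{-2}\big).
\end{equation}
The same three bounds hold for $\nu_w^*[b]$.

\subsection{Elimination of the Walls}
For $X=(X_w)$ with $X_w=(m_w,b_w)\in\cH^2$, let $\nu_v[X]$ be the sum of the charges on the ports in the plane of $v$. Define a vector $f=f(p)$ and a symmetric operator $G=G(p)$ by
\[
\ip fX:=\sum_v\int\Big(\frac{|z|^2}2+U^{\sigma_v^0}\Big)d\nu_v[X],\qquad
\ip X{GX}:=\sum D(\nu,\nu').
\]
The last sum runs over the ordered pairs of charges on distinct ports in the same plane.

\begin{lemma}\label{lem:G}
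We have $\norm G\le1$ and $\sum_v\norm{\nu_v[X]}_*^2\le2\norm X^2$.
\end{lemma}
\begin{proof}
We may assume that $X$ has finitely many non-zero entries. By (C1) and (C2), the mutual energies are unchanged if we use the measures \eqref{eq:layers} with $\varrho=r_+$ and $\varrho=r_-$ instead. These have self-energies $\norm m^2$ and $\norm b^2$, so positivity of the energy gives $\norm X^2+\ip X{GX}\ge0$. Each mutual energy is the real part of a complex bilinear form in two of the vectors $m_w$, $\overline{b_w}$. Hence the substitution $(m_w,b_w)\mapsto(\rmi m_w,-\rmi b_w)$ reverses the sign of $\ip X{GX}$, and both claims follow.
\end{proof}

For $x=(x_w)$ with $x_w=(h_w,a_w)$, let $W(x):=\sum_wW_w(\theta_w,x_w)$ and
\[
\cL(x,X):=W(x)-\ip xX+\ip fX+\tfrac12\ip X{GX}.
\]
Its critical points are the solutions of
\begin{equation}\label{eq:fixed}
X=\nabla W(x),\qquad x=f+GX .
\end{equation}
By \eqref{eq:W} and Lemma~\ref{lem:G}, the contraction principle gives exactly one solution. Let $\Psi(f)$ be the critical value, so that $\nabla\Psi(f)=X$. The \emph{reduced energy} is the $C^1$ function
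\[
F(p):=\sum_vF_v+\Psi(f).
\]
With $X$ as in \eqref{eq:fixed}, the total charge and the total potential in the plane of $v$ are
\[
\sigma_v:=\sigma_v^0+\nu_v[X],\qquad \Phi_v:=\tfrac12|z|^2+U^{\sigma_v}.
\]
By \eqref{eq:W2}, the charges on the ports of $w$ always have the small density $\tO(K_w^{-0.01})$. All of these definitions still make sense if a neutral charge is added to some $\sigma_v^0$.

\begin{lemma}\label{lem:Psi}
\begin{enumerate}
\item[(i)] Among the functions $W$ whose gradients have Lipschitz constant less than $1$, the value $\Psi(f)$ is non-decreasing in $W$.
\item[(ii)] $\Psi(f+g)\le\Psi(f)+\ip gX+\norm g^2$ for all $g$.
\item[(iii)] Adding a neutral charge $\eta$ to $\sigma_v^0$ increases $F$ by at most $\int\Phi_v\,d\eta+3\norm\eta_*^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)~Along the segment from $W$ to $W'$, the derivative of the critical value is $W'-W$ evaluated at the current critical point.
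(ii)~Replace $W$ by its quadratic majorant with Hessian $2/3$ that touches it at $x$. The new $\Psi$ has the same value and gradient at $f$, and it has the constant Hessian $(3/2-G)^{-1}\le2$. Now use (i).
(iii)~The resulting change $g$ of $f$ has $\norm g^2\le2\norm\eta_*^2$ by Lemma~\ref{lem:G}. Apply (ii) and expand $\cE$.
\end{proof}

\subsection{Upper and Lower Bounds}
Let $\sigma$ be a sum of probability measures whose supports have diameters $d_i$, and suppose that $\sigma$ has density at most $1$. Draw one point $z_i$ from each of them independently. Then
\begin{equation}\label{eq:sample}
\mathbb E\,\Big\|\sum e_{z_i}-\sigma\Big\|_*^2\le C\sum\ln(2+d_i).
\end{equation}
Indeed, the variances add and $\norm{e_z-e_{z'}}_*^2\le C\ln(2+|z-z'|)$, while the bias satisfies $\norm{\sigma*e_0-\sigma}_*^2\le C\norm\sigma_{L^2}^2$ by Plancherel's theorem.

\begin{proposition}\label{prop:bounds}
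The quantity
\begin{equation}\label{eq:grand}
F(p)-\sum_{w\in\cS}K_w^{3/2}
\end{equation}
attains its minimum over all subtrees $\cS$ and all states $p$ on $\cS$. A minimizing subtree contains at least $0.9M$ leaves of $\cT$.
\end{proposition}
\begin{proof}
The constraints are closed, $\sum F_v$ is coercive, and $\Psi$ is bounded by Lemma~\ref{lem:Psi}~(i) and \eqref{eq:W2}. So the minimum exists.

We claim that always $F\ge-N$. By \eqref{eq:W2}, and because $W_w$ vanishes for $\norm{x_w}\ge K_w^{0.99}$,
\[
W_w(\theta_w,x_w)\ge\min_{\norm{X_w}\le K_w^{0.99}}\Big(\ip{x_w}{X_w}+\frac{\norm{X_w}^2}{2\alpha_w}\Big)-1 .
\]
The gradient of the right-hand side is the minimizing $X_w$, which is $\alpha_w$-Lipschitz in $x_w$. By Lemma~\ref{lem:Psi}~(i) there is thus an $X$ with $\norm{X_w}\le K_w^{0.99}$ and
\[
F\ge\sum_v\big(\cE(\sigma_v^0+\nu_v[X])-\cE(\bar\lambda_v)\big)-\sum_w(s_w+1).
\]
The charges $\beta_w+\nu_w[m_w]$ and $\lambda_w+\nu_w[m_w]$ are non-negative. Replace the $\beta_w$ by the $\lambda_w$ one at a time using the first identity in \eqref{eq:identities}, and then use the second. All the integrals that appear are non-negative, and there are fewer than $N$ cells. The claim follows.

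Next we find a state on $\cT$ with $F\le CN$. Put the discs $B_w$ at their positions in the packings. If $v$ has $n_v'$ free vortices, the uncovered part of $B(0,\sqrt{n_v})$ has area $\pi n'_v$. Sweep it back and forth along horizontal strips of height $1$, and cut it into consecutive pieces of area $\pi$. Their diameters have sum at most $Cn_v$. By \eqref{eq:sample} and the Cauchy--Schwarz inequality, we can choose one point in each piece so that $\norm{\hat\sigma_v-\bar\lambda_v}_*^2\le C(n_vn_v')^{1/2}$. By \eqref{eq:pack}, the sum of these bounds over $v$ is at most $CN$.

In this state each free vortex contributes at most $C$ to the integrals in \eqref{eq:identities}, and the cells contribute nothing. Hence $\sum F_v\le CN$. Furthermore $\ip fX=\sum_vD(\hat\sigma_v-\bar\lambda_v,\nu_v[X])$, so $\norm f^2\le CN$. The upper bound in \eqref{eq:W2} gives $\Psi(f)\le\norm f^2+N$, as in the proof of Lemma~\ref{lem:Psi}~(ii).

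A minimizer therefore has $\sum_{w\notin\cS}K_w^{3/2}\le CN$. It omits at most $CNK_0^{-3/2}$ leaves, and this is less than $M/10$ by \eqref{eq:leaves}.
\end{proof}

\section{From Minimizers to Relative Equilibria}\label{sec:min}
In this section $(\cS,p)$ is a minimizer of \eqref{eq:grand}. We show that the smearing, the cutoffs in the $W_w$ and the constraints all have no effect near $p$.

\subsection{Separation of the Free Vortices}
Let $z$ be a free vortex of $v$, and put $\phi_z(z'):=\int(\Phi_v-U^{e_z})\,de_{z'}$. If $g$ is the change in $f$ caused by moving this vortex to $z'$, then minimality and Lemma~\ref{lem:Psi}~(ii) give
\begin{equation}\label{eq:move}
\phi_z(z')-\phi_z(z)+\norm g^2\ge0 .
\end{equation}

\begin{lemma}\label{lem:sep}
Any two free vortices of the same chamber are more than $1/2$ apart. Consequently $|\Delta\Phi_v|\le C$.
\end{lemma}
\begin{proof}
Suppose that another free vortex $z_1$ has $|z_1-z|\le1/2$, and average \eqref{eq:move} over the circle $|z'-z|=1$. By \eqref{eq:decay} and (C1), the ports of the cells of size $K$ contribute $\tO(1/K)$ to $\norm g^2$ in total. Hence $\norm g^2\le0.05$ for large $K_0$. The function $\phi_z(z')-D(e_{z_1},e_{z'})$ has Laplacian at most $2.2$, so its mean exceeds its value at $z$ by at most $0.55$. The function $D(e_{z_1},e_{z'})$ has mean $0$, and its value at $z$ is at least $\ln2$. We obtain $0.6\ge\ln2$, which is false.
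\end{proof}

\subsection{Dissolving a Cell}
\begin{lemma}\label{lem:dissolve}
Let $w\in\cS$ be a cell of size $K$ with parent $v$. Then $\norm{x_w}=\tO(K^{23/24})$, and
\begin{align}
|\nabla(\Phi_v-V_w)|&\le CRK^{-0.01}\qquad\text{on }B(c_w,(1-\delta/2)R),\label{eq:flat-out}\\
|\nabla(\Phi_w-\zeta_w)|&\le CRK^{-0.01}\qquad\text{on }\C.\label{eq:flat-in}
\end{align}
\end{lemma}
\begin{proof}
Write $x_w=(h,a)$ and $X_w=(m,b)$. Deleting $w$ and its descendants creates $K$ new free vortices in the chamber of $v$. Let $F^-[\sigma]$ be the reduced energy of the smaller tree when a charge $\sigma$ of mass $K$ stands in for these vortices and all other variables are as in $p$.

\smallskip\noindent\textit{Step 1: the comparison inequality.}
By minimality and \eqref{eq:desc}, we have $F^-[\sum_{i=1}^Ke_{z_i}]\ge F(p)-CK^{11/6}$ for all points $z_i$. Let $0\le\sigma\le2\lambda_w$ have mass $K$, draw the $z_i$ independently from $\sigma/K$, and apply Lemma~\ref{lem:Psi}~(iii) to $\eta=\sum e_{z_i}-\sigma$. The linear term has mean at most $CK$, since the total potential has Laplacian at most $3$. The quadratic term has mean at most $CK\ln K$ by \eqref{eq:sample}. Hence $F^-[\sigma]\ge F(p)-CK^{11/6}$.

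Write $\sigma=\lambda_w+\eta$, and replace $\lambda_w$ by $\beta_w$. By \eqref{eq:identities} this raises $F_v$ by at least $s_w+\int V_w\,d\eta$. It changes $f$ only on the ports that meet $B_w$. By (C1) and (C2), these belong to smaller siblings $w'$ of total size at most $CK$. If we replace their $W_{w'}$ by zero, then $\Psi$ no longer depends on those components of $f$. By Lemma~\ref{lem:Psi}~(i), that replacement changes $\Psi$ by at most $\sum K_{w'}^2\le CK^{11/6}$. Therefore
\begin{equation}\label{eq:compare}
F^-[\beta_w+\eta]-s_w-\int V_w\,d\eta\ \ge\ F(p)-CK^{11/6}
\end{equation}
for all neutral $\eta$ with $|\eta|\le\lambda_w$.

\smallskip\noindent\textit{Step 2: the response of the exterior.}
Define
\[
\Xi(m'):=F^-[\beta_w+\nu_w[m']]-s_w-\tfrac12\norm{\nu_w[m']}_*^2,
\]
and let $(x^-,X^-)$ be the corresponding solution of \eqref{eq:fixed} for the smaller tree. The pair $(\nabla\Xi(m'),x^-)$ is obtained by applying the relevant block of $G$ to $(m',X^-)$ and adding a fixed vector. Since $X^-$ is a $1$-Lipschitz function of $x^-$ and $\norm G\le1$, it follows that $\nabla\Xi$ is $1$-Lipschitz. For $m'=m$, the pair $(x^-,X^-)$ is the restriction of $(x,X)$, and $\nabla\Xi(m)=h$.

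Let $X^{\rm in}$ consist of $b$ and the $X_{w'}$ of the descendants $w'$ of $w$. By \eqref{eq:fixed}, the terms of $\cL$ that involve $X^{\rm in}$ add up to $-\frac12\ip{X^{\rm in}}{GX^{\rm in}}$. This is $O(K^{23/12})$ by \eqref{eq:W2} and \eqref{eq:desc}, because it contains no term quadratic in $b$. The $W_{w'}$ of the descendants contribute $O(K^{11/6})$. Thus
\begin{equation}\label{eq:split}
F(p)=\Xi(m)-\ip hm+W_w+F^{\rm in}+O(K^{23/12}),
\end{equation}
where $F^{\rm in}\ge0$ is the sum of the terms \eqref{eq:Fv} over $w$ and its descendants. If $\norm{m'}\le K^{0.995}$, we may take $\eta=\nu_w[m']$ in \eqref{eq:compare}. Together with \eqref{eq:split} and the Lipschitz bound on $\nabla\Xi$, this yields
\begin{equation}\label{eq:key}
W_w+F^{\rm in}\le\ip h{m'}+\tfrac12\norm{m'-m}^2+\tfrac12\norm{m'}^2+CK^{23/12}.
\end{equation}

\smallskip\noindent\textit{Step 3: the fields are small.}
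Let $d:=\norm{\sigma_w-\nu_w^*[b]-\bar\lambda_w}_*$. By \eqref{eq:fixed} we have $\ip{b'}a=D(\nu_w^*[b'],\sigma_w-\nu_w^*[b]-\bar\lambda_w)$ for all $b'$, so $\norm a\le d$. The children of $w$ have $\tO(1)$ different sizes, so their discs overlap with multiplicity $\tO(1)$. From \eqref{eq:desc} and Lemma~\ref{lem:G} we get $d=\norm{\hat\sigma_w-\bar\lambda_w}_*+\tO(K^{11/12})$. Taking $m'=0$ in \eqref{eq:key} shows that $F^{\rm in}\le K^2$, and hence \eqref{eq:Fv} gives
\[
F^{\rm in}\ge\tfrac12d^2-\tO(K^{23/12}).
\]

If $\norm h>K^{0.995}$, then $m'=-\frac12K^{0.995}h/\norm h$ makes the right-hand side of \eqref{eq:key} less than $-K^{1.99}/5$, contrary to \eqref{eq:W2}. So we may take $m'=(m-h)/2$. The right-hand side then becomes $\frac12\ip hm+\frac14\norm m^2-\frac14\norm h^2+CK^{23/12}$. On the left we use the last estimate in \eqref{eq:W} and $\ip ab\ge-\frac12(\norm a^2+\norm b^2)$. The result is
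\[
\tfrac14\big(\norm{x_w}^2-\norm{X_w}^2\big)+\tfrac12\big(d^2-\norm a^2\big)\le\frac{C\norm{x_w}^2}{\ln K}+\tO(K^{23/12}).
\]
Now $\norm{X_w}\le(1-\delta)\norm{x_w}+1$, and $\delta\ln K$ is large. Hence $\norm{x_w}$, $\norm{X_w}$ and $d$ are all $\tO(K^{23/24})$.

\smallskip\noindent\textit{Step 4: pointwise bounds.}
By Step~3 and \eqref{eq:split}, $F^-[\beta_w+\nu_w[m]]-s_w\le F(p)+\tO(K^{23/12})$, and the total potential of this configuration is $\Phi_v$. Let $\eta$ be neutral with $|\eta|\le\lambda_w$, so that $\norm\eta_*\le CK$. Apply \eqref{eq:compare} to $\nu_w[m]\pm K^{-1/24}\eta$ and use Lemma~\ref{lem:Psi}~(iii). We find $\int(\Phi_v-V_w)\,d\eta=\tO(K^{2-1/24})$. By duality, $\Phi_v-V_w$ is within $\tO(K^{2-1/24})$ of a constant in $L^1(B_w)$. Step~3 also bounds the $L^2$ norm of $\nabla(\Phi_w-\zeta_w)$ by $\tO(K^{23/24})$.

Both functions have bounded Laplacians by Lemma~\ref{lem:sep}. The standard interior estimates
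\[
|\nabla g(z)|\le C\varrho\sup|\Delta g|+C\min\big\{\varrho^{-3}\norm g_{L^1(B(z,\varrho))},\ \varrho^{-1}\norm{\nabla g}_{L^2(B(z,\varrho))}\big\}
\]
with $\varrho=RK^{-0.01}$ now give \eqref{eq:flat-out} and \eqref{eq:flat-in}, because $0.04<1/24$.
\end{proof}

\begin{lemma}\label{lem:interior}
The state $p$ is an interior point of the set defined by \textup{(C1)} and \textup{(C2)}. For each cell $w\in\cS$, the free vortices of $w$ lie in $B(0,(1+\delta)\sqrt{n_w})$, and those of its parent lie outside $B(c_w,(1-2\delta)R)$.
\end{lemma}
\begin{proof}
Let $v$ be the parent of $w$. Note that $RK^{-0.01}$ and the radii of all smaller cells are much less than $\delta R$. At a free vortex $z$, the gradient of the total potential has mean zero with respect to $e_z$. At the center of a cell $w'$ it has modulus at most $R_{w'}$, by \eqref{eq:flat-out}.

By \eqref{eq:flat-in} and the lower bound on $|\nabla\zeta_w|$, the free vortices of $w$ and the centers of its children therefore lie in $B(0,(1+\delta)\sqrt{n_w})$. So (C2) is not active.

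Suppose that the disc $B_{w'}$ of a sibling touches $B(c_w,(1-2\delta)R)$. If $w'$ is smaller, then \eqref{eq:V} and \eqref{eq:flat-out} give $|\nabla\Phi_v(c_{w'})|\ge\delta R/2>R_{w'}$, which is impossible. If it has the same size, consider the midpoint of $c_w$ and $c_{w'}$. There $\nabla V_w=-\nabla V_{w'}$ has modulus at least $\delta R/2$, although both vectors are within $CRK^{-0.01}$ of $\nabla\Phi_v$. So (C1) is not active.

Finally, let $z\in B(c_w,(1-2\delta)R)$ be a free vortex of $v$. By \eqref{eq:V} and \eqref{eq:flat-out}, $|z-c_w|\le R/8$. On $B(c_w,R/2)$ the density of $\sigma_v-e_z$ is at least $(1+6\delta)/\pi$. Hence the mean of $\phi_z$ over the circle $|z'-z|=R/4$ is at most $\phi_z(z)-c\delta K$. For such $z'$ we have $\norm g^2\le2\norm{e_{z'}-e_z}_*^2\le C\ln K$ in \eqref{eq:move}, a contradiction.
\end{proof}

\subsection{Reconstruction of the Vortex Configuration}
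We assemble a configuration $q(p)$ of $N$ vortices from the bottom of the tree upward. The cell $w$ consists of the wall $y_w=y(\theta_w,x_w)$ and the content of its chamber, both translated by $c_w$ into the plane of the parent.

\begin{proposition}\label{prop:exact}
The configuration $q(p)$ is a critical point of $E$. Its Morse index is at most twice the number of vortices on the walls.
\end{proposition}
\begin{proof}
As linear coordinates on $\C^N$ we use the free vortices, the centroids $c_w$ of the cells, and the walls $y_w^\circ$ translated to have sum zero. The first two kinds are measured from the centroid of the enclosing cell, if there is one. For $q$ near $q(p)$, let $a_w(q)$ and $m_w(q)$ be the actual moments of the content of $w$ and of the whole cell. In the plane of $w$, the wall is then
\begin{equation}\label{eq:shift}
y_w=y_w^\circ-\frac{r_-\,(a_w)_1}{K_w-n_w}.
\end{equation}

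By Lemmas~\ref{lem:sep} and~\ref{lem:interior}, the supports of the $e_z$ and the $\beta_w$ in any one plane are disjoint, and in the plane of a cell they are surrounded by its port. Outside the support of $\beta_w$, the vortices of the cell $w$ have the same potential as $\beta_w+\nu_w[m_w(q)]$. They also have the same mass and first moment. Splitting $E$ chamber by chamber and using Newton's theorem, we obtain
\begin{equation}\label{eq:Esplit}
E(q)=\text{const}+\sum_v\cE\Big(\sigma_v^0+\sum_{w\text{ child of }v}\nu_w[m_w]\Big)
+\sum_w\Big(S\big(y_w;(0,a_w)\big)-\tfrac12\norm{\nu_w[m_w]}_*^2\Big)
\end{equation}
with $a_w=a_w(q)$ and $m_w=m_w(q)$.

Let $\widetilde\cL(q,x,X)$ be $\sum F_v+\cL$ with each $W_w$ replaced by $S(y_w;x_w)$. Here $y_w$ is given by \eqref{eq:shift}, with $a_w$ now an independent variable. The function $\widetilde\cL$ is affine in the $h_w$ and $b_w$. By induction from the bottom of the tree, its derivatives in these variables vanish exactly when $a_w=a_w(q)$ and $m_w=m_w(q)$ for all $w$. In that case $\widetilde\cL=E(q)+\text{const}$, by \eqref{eq:Esplit}. Thus the $h_w$ and $b_w$ are Lagrange multipliers, and a critical point of $\widetilde\cL$ gives a critical point of $E$.

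By Lemma~\ref{lem:interior}, $p$ is a critical point of $F$. So $(p,x,X)$ is a critical point of $\sum F_v+\cL$. By Lemma~\ref{lem:dissolve} we have $\norm{x_w}<K_w^{0.98}$. Hence, locally and up to a constant, $\sum F_v+\cL$ is the restriction of $\widetilde\cL$ to the walls $y(\theta_w,x_w)$. By Proposition~\ref{prop:wall}, $\widetilde\cL$ is also stationary in the complementary directions, in which only the $y_w^\circ$ vary and the phases are fixed. This proves the first claim.

The same argument gives $E(q(p'))=F(p')+\text{const}$ for $p'$ near $p$. The Hessian of $E$ is therefore non-negative on the tangent space of the immersion $p'\mapsto q(p')$, whose dimension is at least twice the number of free vortices.
\end{proof}

\section{Back to the Counting Problem}\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The walls contain at most $CN\sum_\ell1/\gamma(L_\ell)$ vortices. By \eqref{eq:summable} we may fix $K_0$ so large that this is at most $\varepsilon N/2$. For each of the $Y^M$ labelings choose a minimizer of \eqref{eq:grand}. By Proposition~\ref{prop:exact} it gives a relative equilibrium of Morse index at most $\varepsilon N$.

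\smallskip\noindent\textit{Recovering the tree.}
Join two vortices of such an equilibrium if they are at most $1/2$ apart. Consecutive vortices of a ring are joined. Free vortices of the same chamber are not, by Lemma~\ref{lem:sep}. Any other two vortices that are not on the same ring are separated by an empty annulus of width at least $\delta_wR_w/2$, for some cell $w$. Hence the rings are exactly the connected components with more than one vertex, and their convex hulls show how they are nested.

The number of vortices in the convex hull of an outermost ring is the size of its cell. The size determines the design, and thus the number of rings in that wall. Continuing inward, we see that the equilibrium, known only up to isometry, determines $\cS$ as an abstract rooted tree with its sizes and labels.

\smallskip\noindent\textit{Counting embeddings.}
Let $d_w$ be the number of children in $\cT$ of the parent of $w$, and put $\Pi:=\prod_w(d_w+1)$, the product being over all cells of $\cT$. A size-preserving embedding of the abstract tree into $\cT$ is specified from the root downward, by choosing for each cell of $\cT$ its preimage or none. So there are at most $\Pi$ embeddings. Likewise, there are at most $\Pi$ pairs consisting of a subtree of $\cT$ and a size-preserving automorphism of that subtree.

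For a leaf we have $d_w+1\le3K_0^{1/5}$. For a cell of level $\ell\ge1$ we have $d_w\le(\max\cK_{\ell+1})^{6/5}$, whereas $M_w\ge cL_\ell^{1/6}$ by \eqref{eq:leaves}. Hence, for large $K_0$,
\[
\ln(d_w+1)\le C2^\ell L_\ell^{1/10}\le2^{-\ell}M_w .
\]
The $M_w$ of any one level add up to $M$. Therefore
\begin{equation}\label{eq:Pi}
\Pi\le(3eK_0^{1/5})^M\le Y^{0.3M}.
\end{equation}
An embedding determines the labels of at least $0.9M$ leaves, by Proposition~\ref{prop:bounds}. So each similarity class arises from at most $\Pi Y^{0.1M}\le Y^{0.4M}$ labelings.

\smallskip\noindent\textit{Excluding symmetry.}
Suppose that an isometry other than the identity preserves the equilibrium. It induces an automorphism of $\cS$ that preserves sizes and labels. The centroids of the leaves fixed by this automorphism lie on a line and are at least $1$ apart. The sum of their squared moduli is at most $N^2$ by \eqref{eq:virial}, so there are at most $CN^{2/3}$ of them. For large $N$ the automorphism thus moves at least $0.8M$ leaves, and it is compatible with at most $Y^{0.6M}$ labelings. By \eqref{eq:Pi}, at most $Y^{0.9M}\le Y^M/2$ labelings lead to a symmetric equilibrium.

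The remaining labelings give at least $Y^{0.6M}/2\ge2^M$ similarity classes, and $M\ge cN/K_0$.
\end{proof}

\section{Conclusion and Outlook}
\subsection{Conclusion}
The shape dynamics of $N$ identical vortices has at least exponentially many fixed points up to relabeling, even if we count only asymmetric ones with a small proportion of unstable directions. The proof does not determine how the free vortices are arranged, and it does not require them to be nondegenerate. All the information is carried by the nesting of the walls.

\subsection{Outlook}
Our equilibria are saddle points of $E$, because short radial waves on a ring lower the energy. Whether the number of local minima grows exponentially remains open. Our constant $c_\varepsilon$ is far smaller than the computations of~\cite{CP} suggest, and we know of no exponential upper bound for the nondegenerate relative equilibria. It would also be of interest to adapt the construction to the sphere, where the equilibria of identical vortices are the critical points of the logarithmic energy.

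\appendix
\section{Proof of Proposition~\ref{prop:design}}\label{app:design}
We build the wall from its two ends toward the middle. Each end receives a chain of resonators, in the manner of tuned vibration absorbers. Every resonator is much lighter than the previous one and cancels the reflection at a single wave number.

\subsection{Transfer Matrices}
In the variable $t$, ring $i$ occupies the layer $[\ln\sqrt{\xi_{i-1}},\ln\sqrt{\xi_i}]$. For a ring with parameter $\tau$, the ends of the layer are at the distances $-\frac12\ln(1-\tau)$ and $\frac12\ln(1+\tau)$ from the ring. Call these distances $l$ and $l'$, in the order in which they are traversed. Both are at least $\tau/3$, and $\coth l+\coth l'=4/\tau$. The matrix $\mathsf M^\tau$ that carries $(u,u')$ across the layer has the entries
\begin{align*}
\mathsf M_{11}&=\cosh k(l+l')-\frac4{k\tau}\cosh kl\sinh kl',\\
\mathsf M_{21}&=k\sinh k(l+l')-\frac4\tau\cosh kl\cosh kl',\\
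\mathsf M_{12}&=\frac{\sinh kl\sinh kl'}{k^2}\big(k\coth kl-\coth l+k\coth kl'-\coth l'\big),
\end{align*}
and $\mathsf M_{22}$ is $\mathsf M_{11}$ with $l$ and $l'$ exchanged. For $2\le k\le1/\tau$ we have, with relative errors $O(\tau+k^2\tau^2)$,
\begin{equation}\label{eq:thin}
\mathsf M_{11}\approx\mathsf M_{22}\approx-1,\qquad \mathsf M_{21}\approx-\frac4\tau,\qquad \mathsf M_{12}\approx\frac{(k^2-1)\tau^3}{12}.
\end{equation}
For all $k\ge2$,
\begin{equation}\label{eq:allk}
|\mathsf M_{11}|\le Ce^{k(l+l')},\qquad \mathsf M_{12}\ge c\min\{k^2\tau^3,1/k\}\,e^{k(l+l')}.
\end{equation}

A \emph{stack} is a sequence of layers that starts at one end of the wall with $\tau=1/\gamma$. We use the depth from that end as the variable, and we drop the superscripts of $\psi^\pm$ and $\varphi^\pm$. Thus $\psi$ starts as a growing exponential and $\varphi$ as a decaying one. Crossing a ring acts on the growing and decaying parts of a solution by the matrix $\left[\begin{smallmatrix}1-g&-g\\ g&1+g\end{smallmatrix}\right]$, where $g=2/(k\tau)$. Hence, if $\prod(1+4/\tau_i)\le\Lambda$, then at depth $d$
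\begin{equation}\label{eq:upper}
|\psi|,\ |\psi'|/k\le\Lambda e^{kd},\qquad |\varphi|,\ |\varphi'|/k\le\Lambda e^{kd-k/(2\gamma)},
\end{equation}
where the second pair of bounds holds beyond the first ring. At the bottom of the stack, both $\psi$ and its growing part equal
\begin{equation}\label{eq:high}
e^{kd}\Big(\prod\Big(1-\frac2{k\tau_i}\Big)+O(\Lambda e^{-2kd_0})\Big),
\end{equation}
where $d_0$ is the least distance from a ring to the next ring or to the bottom.

Call a stack of depth $d$ \emph{$\Lambda$-regular} if $\Lambda\ge e^{\gamma^2}$, $\prod(1+4/\tau_i)\le\Lambda$, and $|\psi(d)|\ge e^{kd}/\Lambda$ for all integers $k\ge2$. Put $\Theta_k:=\varphi(d)/\psi(d)$.

For the stack with one layer,
\[
e^{-kd}\psi(d)=1-\frac{2\gamma}k(1-z^k),\qquad z=\frac{\gamma-1}\gamma\quad\text{or}\quad z=\frac\gamma{\gamma+1}.
\]
This rational number is not zero, because the denominator of $z^k$ exceeds $2\gamma$. Its own denominator is at most $k(\gamma+1)^k$, and the number is at least $1/2$ for $k\ge4\gamma$. So this stack is $e^{\gamma^2}$-regular. For $k>10\gamma$, direct computation gives $|\Theta_k|\le2e^{-k/(2\gamma)}\le1/20$.

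\subsection{Adding a Resonator}
\begin{lemma}\label{lem:resonator}
Suppose that a $\Lambda$-regular stack has $|\Theta_{k_*}|>1/20$, where $2\le k_*\le10\gamma$. Then one can append two layers with parameters at most $\Lambda^{-99}$ so that the new stack is $\Lambda^C$-regular, has $\Theta_{k_*}^{\rm new}=0$, and has $|\Theta_k^{\rm new}|\le|\Theta_k|+1/\Lambda$ for all $k\ge2$.
\end{lemma}
\begin{proof}
Choose
\begin{equation}\label{eq:s}
s\in[\tfrac12\Lambda^{-300},\Lambda^{-300}]\qquad\text{with}\qquad 2/s\in\Z+\tfrac12 .
\end{equation}
Let $a_0:=(3s/(k_*^2-1))^{1/3}\le\Lambda^{-100}$ and $a:=a_0(1+\epsilon)$, where $|\epsilon|\le\sqrt{a_0}$. Append the layer $s$ and then the layer $a$. A solution with data $(u,u')$ at the old bottom has the value $\mathcal Au+\mathcal Bu'$ at the new one, where $(\mathcal A,\mathcal B)$ is the first row of $\mathsf M^a\mathsf M^s$. For $2\le k\le a_0^{-2}$,
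\begin{equation}\label{eq:AB}
\mathcal A=-\frac{4\mathsf M^a_{12}}s\Big(1-\frac{k_*^2-1}{(k^2-1)(1+\epsilon)^3}+O(k_*^2a_0)\Big),\qquad
\mathcal B=-\mathsf M^a_{12}\,(1+O(a_0)).
\end{equation}
Here we used \eqref{eq:thin} for $\mathsf M^s$, and also for $\mathsf M^a$ when $k\le a_0^{-1/2}$. For larger $k$, both the displayed fraction and $s\mathsf M^a_{11}/\mathsf M^a_{12}$ are $O(k_*^2a_0)$, the latter by \eqref{eq:allk}.

Let $k\le a_0^{-2}$ and $k\ne k_*$. The bracket in \eqref{eq:AB} has modulus at least $1/(2k_*)$, and $k_*\le\Lambda$. Hence $k|\mathcal B/\mathcal A|\le\Lambda^{-90}$ and $|\mathcal A|\ge ck_*^{-3}e^{kd'}$, where $d'$ is the added depth. By \eqref{eq:upper}, the claims follow for these $k$.

For $k=k_*$ we have $\mathcal A=-3\epsilon+O(k_*^2a_0)$ and $\mathcal B=O(s)$, while $|\varphi'/\varphi|\le20k_*\Lambda^2$ at the old bottom. So $\mathcal A\varphi+\mathcal B\varphi'$ has opposite signs at $\epsilon=\pm\sqrt{a_0}$, and we choose $\epsilon$ to make it vanish. The Wronskian then gives $|\psi\varphi'|=2k_*$ at the new bottom. Since $k_*$ times the depth is bounded, \eqref{eq:upper} yields the required lower bound for $|\psi|$.

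For $k>a_0^{-2}$ we apply \eqref{eq:high} to the new stack, which has $d_0\ge a/3$. The factor $|1-2/(ks)|$ is at least $s/8$ by \eqref{eq:s}. The product of the other factors is close to $1$, and the error term is $O(\Lambda^Ce^{-c/a_0})$. This gives regularity, and then \eqref{eq:upper} gives $|\Theta_k^{\rm new}|\le\Lambda^Ce^{-k/(2\gamma)}\le1/\Lambda$.
\end{proof}

\subsection{Joining the Two Stacks}
At each end, apply Lemma~\ref{lem:resonator} in turn to those $k_*=2,\dots,10\gamma$ for which its hypothesis holds. We may take $\Lambda$ to be at least squared at each step. We obtain two stacks, of depths $d^\pm$, that are $\Lambda$-regular with $\Lambda\le\exp\exp(C\gamma)$ and have $|\Theta_k^\pm|\le1/10$ for all $k\ge2$. Join them by one layer with a parameter $s$ as in \eqref{eq:s}. The resulting design has $\sum\tau_i\le3/\gamma$. Up to signs, the entries of its scattering matrix are $[\varphi^+,\psi^-]$, $[\psi^+,\varphi^-]$, $2k$ and $2k$, each divided by $[\psi^+,\psi^-]$.

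Let $k\le s^{-1/2}$ and $u^\pm\in\{\varphi^\pm,\psi^\pm\}$. By \eqref{eq:thin} and \eqref{eq:upper},
\[
\big|[u^+,u^-]\big|=\frac4s\,\Big|u^+(d^+)\,u^-(d^-)+O\big(\sqrt s\,\Lambda^2e^{k(d^++d^-)}\big)\Big| .
\]
This gives the lower bound on the Wronskian. It also shows that the diagonal entries of $\mathsf S_k$ have moduli $|\Theta_k^\pm|+O(1/\Lambda)$ and that the other two are $O(1/\Lambda)$.

For $k>s^{-1/2}$, we use that $|[\psi^+,\psi^-]|$ is $2k$ times the modulus of the growing part of $\psi^+$ at the far end of the wall. The whole wall has $d_0\ge1/\Lambda$, so \eqref{eq:high} and \eqref{eq:s} bound the Wronskian below by $cske^{k|t_0|}$.

In both cases \eqref{eq:upper} gives $\norm{\mathsf S_k}\le\Lambda^Ce^{-k/(2\gamma)}$, which is less than $1/2$ when $k>s^{-1/2}$. Replacing $\Lambda$ by a power of itself completes the proof.\qed

\section{Proof of Proposition~\ref{prop:wall}}\label{app:wall}
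Write $y_{ij}=r_i\zeta(1+u_i(\zeta))$ with $\zeta=e^{\rmi(\theta_i+2\pi j/N_i)}$, and expand $u_i=\sum\hat u_i(k)\zeta^k$ over $-N_i/2<k\le N_i/2$. Put $\norm u_s:=\sum_{i,k}(1+|k|)^s|\hat u_i(k)|$ for $s=0,1$. The norm $\norm\cdot_0$ is submultiplicative. The conditions on the phases and on the centroid are linear:
\[
\Im\hat u_i(0)=0,\qquad \sum_iN_ir_i\hat u_i(-1)=-r_-a_1 .
\]
They involve only the modes $0$ and $-1$, so the associated projections are $\tO(1)$ in both norms. Let $\tilde x:=x/K$, and define the force $\mathcal F(u,\tilde x)$ by $K^{-2}d_uS=K^{-1}\sum_{i,j}\Re(\mathcal F_i\,du_i)$.

\subsection{Analyticity}
We claim that, on a ball of radius $(\ln\ln K)^{-C}$ for $\norm u_1+\norm{\tilde x}$, the force is a power series that converges absolutely in $\norm\cdot_0$ with the bound $\tO(1)$. For all terms except the interaction within a ring, this follows from geometric series, since the ratios of the radii $r_-,r_1,\dots,r_J,r_+$ differ from $1$ by at least $c/\Lambda$.

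Within ring $i$, put $v:=\zeta u_i$. The corresponding term of the force is
\[
-\frac1K\sum_{\zeta'\ne\zeta}\ \sum_{\nu\ge0}(-1)^\nu\,\frac{\zeta\,(v(\zeta)-v(\zeta'))^\nu}{(\zeta-\zeta')^{\nu+1}} .
\]
Its $\nu$-linear part maps the monomials $\zeta^{k_1},\dots,\zeta^{k_\nu}$ to a monomial with the coefficient
\[
\pm\frac1K\sum_{\omega^{N_i}=1,\ \omega\ne1}\ \frac1{1-\omega}\prod_{l=1}^\nu\frac{1-\omega^{k_l}}{1-\omega}.
\]
The $l$-th factor in the product is a signed sum of $|k_l|$ powers of $\omega$. Moreover
\begin{equation}\label{eq:roots}
\sum_{\omega\ne1}\frac{\omega^j}{1-\omega}=j-\frac{N_i+1}2\qquad(1\le j\le N_i).
\end{equation}
So the coefficient has modulus at most $\prod|k_l|$, and the claim follows. The same geometric series apply to $K^{-1}\nabla_xS$. On a smaller ball, the first two derivatives of both maps are therefore $\tO(1)$.

\subsection{Linearization}
The interaction of two rings $l<i$ is
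\[
-N_l\sum_j\ln|y_{ij}|+\Re\sum_{k\ge1}\frac1k\Big(\sum_jy_{lj}^k\Big)\Big(\sum_jy_{ij}^{-k}\Big).
\]
Here and in the series involving $x$, the terms with $k\ge\frac12\min N_i$ are $O(e^{-\sqrt K})$ together with their derivatives. We omit them for the moment. In the remaining terms the sums over $j$ vanish at $u=0$. Their first variations are $kN_lr_l^k\hat u_l(-k)$ and $-kN_ir_i^{-k}\hat u_i(k)$.

By the choice of the $r_i$, the point $u=0$ is then critical for $x=0$, with a value $S_0$ that does not depend on $\theta$. By \eqref{eq:roots}, the quadratic part of $K^{-2}S$, apart from the series, is
\[
\sum_i\frac1K\sum_j\Big(\frac{r_i^2}K(\Re u_i)^2-\frac{N_i}{4K}\Re(u_i\,\mathsf L_iu_i)\Big),
\]
where $\mathsf L_i$ is the Fourier multiplier $|k|(1-|k|/N_i)$. The full quadratic part in $(u,\tilde x)$ thus splits into blocks, each containing the modes $\pm k$ together with $h_k$ and $a_k$. Call a quantity \emph{negligible} if it is smaller than every negative power of $\ln\ln K$ as $K\to\infty$.

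The block $k=0$ is positive on the real $\hat u_i(0)$, with inverse $\tO(1)$. For $1\le k\le\ln K$, substitute
\[
P_i=\kappa_i\hat u_i(-k),\quad T_i=\kappa_i\overline{\hat u_i(k)},\quad
P_0=\frac{(1+5\delta)^ka_k}{K\sqrt k},\quad T_{J+1}=-\frac{(1-5\delta)^{-k}h_k}{K\sqrt k}.
\]
Up to negligible changes in the coefficients, the block becomes $H_k$ of \eqref{eq:Hk}, and the condition on the centroid becomes the constraint imposed for $k=1$. So Lemma~\ref{lem:Hk} applies. For $k>\ln K$ the contributions of the series are negligible, and $\mathsf L_i\ge k/2$ dominates the rest.

Hence the constrained linearization has an inverse of norm $\tO(1)$ from $\norm\cdot_0$ to $\norm\cdot_1$. This remains true when the omitted terms are restored. The implicit function theorem now gives $y(\theta,x)$ with $\norm u_1=\tO(\norm{\tilde x}+e^{-\sqrt K})$, which implies the geometric assertions.

\subsection{The Critical Value}
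Let $W^0:=S(y(\theta,x);x)-S_0$. Its value and gradient at $x=0$ are exponentially small, and its third derivative in $x$ is $\tO(1/K)$. On $\norm x\le2K^{0.99}$ its Hessian therefore differs negligibly from the direct sum of the Hessians of the critical values of the blocks.

By Lemma~\ref{lem:Hk} and Proposition~\ref{prop:design}, a block with $2\le k\le\ln K$ contributes a Hessian of norm at most
\[
(1-5\delta)^{-2k}\min\{\tfrac12,\Lambda e^{-k/(2\gamma)}\}\le0.56 .
\]
The Hessian for $k=1$ lies between $-(1-5\delta)^{-2}(1-\Lambda^{-C})\ge-1+3\delta$ and $0$. Both bounds hold once $C_0$ is large enough. The blocks with $k>\ln K$ contribute negligibly. Thus $-1+2\delta\le\nabla^2W^0\le0.6$, and Taylor's formula gives $|W^0-\frac12\ip x{\nabla W^0}|\le\tO(\norm x^3/K)+1$.

Finally, choose a smooth function $\chi$ with values in $[0,1]$ that equals $1$ on $[0,K^{0.98}]$, vanishes on $[K^{0.99},\infty)$, and satisfies $|r\chi'(r)|+|r^2\chi''(r)|\le C/\ln K$. Put $W:=\chi(\norm x)W^0$. Then $\nabla^2W=\chi\nabla^2W^0+O(1/\ln K)$ and
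\[
W-\tfrac12\ip x{\nabla W}=\chi\,\big(W^0-\tfrac12\ip x{\nabla W^0}\big)-\tfrac12\norm x\,\chi'\,W^0 ,
\]
and \eqref{eq:W} follows.\qed

\end{document}
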